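# The mirabolic Hall bimodule by counting flags

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finkelberg–Ginzburg–Travkin and Liu–Shoji proved that the mirabolic Hall bimodule is isomorphic to the ring of symmetric functions in two alphabets, with its natural basis going to Shoji's Hall–Littlewood functions. Both proofs rest on the intersection cohomology of the enhanced nilpotent cone. We give a short elementary proof of the full theorem, including polynomiality and freeness over $\mathbb Z[T]$. We also derive the Liu–Shoji charge formula from the classical one by a single orthogonal projection.

## 1. Statements and earlier work

We write $\alpha,\beta,\eta,\pi$ for partitions, $\alpha^*$ for the conjugate of $\alpha$, and $n(\alpha)=\sum_j\binom{\alpha_j^*}{2}$. The letters $\lambda,\mu,\nu$ denote bipartitions $\lambda=(\lambda',\lambda'')$. Put
$$a(\lambda)=2n(\lambda')+2n(\lambda'')+|\lambda''|.$$
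For bipartitions of equal size, $\mu\le\lambda$ means that each partial sum of $(\mu'_1,\mu''_1,\mu'_2,\mu''_2,\dots)$ is at most the corresponding sum for $\lambda$.

### Symmetric functions

Let $\Lambda$ be the ring of symmetric functions over $\mathbb Z$. The ring $\Xi=\Lambda(X)\otimes\Lambda(Y)$ has the basis $s_\lambda=s_{\lambda'}(X)s_{\lambda''}(Y)$.

Shoji's scalar product on $\Xi\otimes\mathbb Q(t)$ makes the monomials in $p_r^\pm=p_r(X)\pm p_r(Y)$ orthogonal, and gives $\prod_{r,\pm}(p_r^\pm)^{m_r^\pm}$ the squared norm
$$\prod_{r,\pm}m_r^\pm!\,\Big(\frac{2r}{1\mp t^r}\Big)^{m_r^\pm}.$$
It is positive definite for real $t\in[0,1)$.

In each degree, fix a total order refining $\le$. The Hall–Littlewood functions $P_\lambda=s_\lambda+(\text{earlier terms})$ are obtained from the $s_\lambda$ by Gram–Schmidt orthogonalization. Shoji [S1, S2] showed that only $s_\mu$ with $\mu\le\lambda$ occur in $P_\lambda$, so the choice of order is irrelevant. We will reprove this fact. The double Kostka polynomials are defined by $s_\lambda=\sum_\mu K_{\lambda\mu}(t)P_\mu$.

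### The Hall algebra

A *module* is a finite module over $\mathfrak o=\mathbb F_q[[x]]$, that is, a finite-dimensional $\mathbb F_q$-space with a nilpotent operator $x$. Its type is the Jordan type of $x$. The Hall algebra $\mathcal H_q$ is the $\mathbb Z$-span of the indicator functions $u_\alpha$ of the types, with product
$$(hh')(M)=\sum_{W\subseteq M}h(W)h'(M/W),$$
summed over submodules.

We use the following classical facts [M, II §§2, 4; III (3.4)].

- The rings $\mathcal H_q$ are the specializations $T=q$ of a commutative $\mathbb Z[T]$-algebra $\mathcal H$ with basis $u_\alpha$.
- The products $E_\alpha=\prod_j u_{(1^{\alpha_j^*})}$ form another $\mathbb Z[T]$-basis of $\mathcal H$.
- With $T=t^{-2}$, the formula $\psi(u_\alpha)=t^{2n(\alpha)}P_\alpha(\,\cdot\,;t^2)$ defines a ring isomorphism $\mathcal H\otimes_{\mathbb Z[T]}\mathbb Z[t^{\pm1}]\to\Lambda[t^{\pm1}]$. In particular, $\psi(u_{(1^r)})=t^{r(r-1)}e_r$.

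### The Hall bimodule

A *pair* $(M,v)$ is a module with an element. It has type $\lambda$ if $W=\operatorname{End}_{\mathfrak o}(M)v$ has type $\lambda'$ and $M/W$ has type $\lambda''$. Let $\mathcal M_q$ be the $\mathbb Z$-span of the indicator functions $u_\lambda$ of these types, and put $u_0=u_{(\emptyset,\emptyset)}$. For $h\in\mathcal H_q$ and $f\in\mathcal M_q$, set
$$(hf)(M,v)=\sum_{W}h(W)f(M/W,v+W),\qquad (fh)(M,v)=\sum_{W\ni v}f(W,v)h(M/W).$$
Types classify pairs (Lemma 1), so these functions lie in $\mathcal M_q$. This makes $\mathcal M_q$ a bimodule, since the two sides of each associativity law are the same sum over chains $W_1\subseteq W_2$.

Define integers $G(q)$ and $g(q)$ by
$$u_\alpha u_\mu=\sum_\lambda G^\lambda_{\alpha,\mu}(q)u_\lambda,\qquad u_\mu u_\alpha=\sum_\lambda G^\lambda_{\mu,\alpha}(q)u_\lambda,\qquad u_{\mu'}u_0u_{\mu''}=\sum_\lambda g^\lambda_\mu(q)u_\lambda.$$
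Thus, for $(M,v)$ of type $\lambda$, the number $g^\lambda_\mu(q)$ counts the submodules containing $v$ that have type $\mu'$ and cotype $\mu''$.

**Theorem A** ([LS, Theorem 4.7]; cf. [FGT, §4]).

1. *The numbers $G^\lambda_{\alpha,\mu}(q)$, $G^\lambda_{\mu,\alpha}(q)$ and $g^\lambda_\mu(q)$ are the values at $T=q$ of polynomials in $\mathbb Z[T]$. The polynomials $G$ make $\mathcal M=\bigoplus_\lambda\mathbb Z[T]u_\lambda$ an $\mathcal H$-bimodule.*
2. *This bimodule is free of rank one on $u_0$. That is, the elements $u_{\mu'}u_0u_{\mu''}=\sum_\lambda g^\lambda_\mu(T)u_\lambda$ form a $\mathbb Z[T]$-basis.*
3. *With $T=t^{-2}$, the map $\Psi(u_\lambda)=t^{a(\lambda)}P_\lambda$ is an isomorphism of bimodules $\mathcal M\otimes_{\mathbb Z[T]}\mathbb Z[t^{\pm1}]\to\Xi[t^{\pm1}]$:*
$$\Psi(hfh')=\psi(h)(X)\cdot\Psi(f)\cdot\psi(h')(tY).\tag{1}$$

The variable in [LS, Theorem 4.7(iii)] is our $t^{-1}$. The rescaling of $Y$ in (1) is not displayed in [LS, §4.6], but the formula for $\Psi$ forces it: $u_0u_{(1)}=u_{(\emptyset,(1))}$ is sent to $te_1(Y)$.

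The other main result of [LS] concerns tableaux. Let $\operatorname{SST}(\lambda,\pi)$ be the set of semistandard tableaux of weight $\pi$ on the skew diagram with components $\lambda'$ (upper right) and $\lambda''$ (lower left). A superscript $0$ marks those whose word is a lattice permutation. There is a bijection [M, I (9.4)]
$$\operatorname{SST}(\lambda,\pi)\xrightarrow{\ \sim\ }\coprod_\eta\operatorname{SST}^0(\lambda,\eta)\times\operatorname{SST}(\eta,\pi).\tag{2}$$
The charge $c(S)$ is defined as the ordinary charge of the second component of the image of $S$.

**Theorem B** ([LS, Theorem 3.12]). *If $|\lambda|=|\pi|$, then*
$$K_{\lambda,(\emptyset,\pi)}(t)=t^{|\lambda'|}\sum_{S\in\operatorname{SST}(\lambda,\pi)}t^{2c(S)}.$$

### Earlier proofs

Finkelberg, Ginzburg and Travkin [FGT] obtain the isomorphism in Theorem A through the mirabolic affine Grassmannian. Liu and Shoji [LS] give the most direct earlier proof that I know, deducing it from a formula of Achar and Henderson [AH, Proposition 5.8].

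Both routes depend on [AH, Theorem 5.2], which identifies $K_{\lambda\mu}$ with local intersection cohomology. That theorem uses the orbit closure order, semismall resolutions and the decomposition of their direct images, affine pavings of their fibres, and Shoji's characterization of $K_{\lambda\mu}$ by fake degrees.

Liu and Shoji also deduce Theorem B from [AH], and Shoji [S3] generalizes it geometrically. Orr and Shimozono [OS] prove a further generalization combinatorially, using a recurrence for functions defined by vertex operators and a sign-reversing involution.

### What is new

The theorems are known, and the contribution is their proofs. Apart from linear algebra, the only inputs are classical results on one alphabet from [M].

- We match flag-counting functions directly with products of elementary symmetric functions. Their Gram matrices agree, so Gram–Schmidt identifies $u_\lambda$ with $t^{a(\lambda)}P_\lambda$. No sheaves or Weyl group characters intervene.
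- A count of generators replaces the closure order, and a short integrality argument replaces the pavings.
- Theorem B follows from the observation that the substitution $X=tY$ is an orthogonal projection.

Several ideas are borrowed. Lemma 1 is due to Achar–Henderson [AH, §2] and Travkin [T]. The flags below are the points of the resolution fibres in [AH, §3], and sorting pairs of flags by a matrix is a step in [AH, §5]. Comparing scalar products, and passing from rational functions to polynomials, are familiar devices for Hall algebras; see [H1, H2]. A dual form of the substitution $X=tY$ appears in [OS, §1], as a consequence of the tableau formula. We prove everything we need from these sources.

## 2. The scalar product and the proof of Theorem B

From the definition,
$$\langle p_r(X),p_r(X)\rangle=\langle p_r(Y),p_r(Y)\rangle=\frac{r}{1-t^{2r}},\qquad \langle p_r(X),p_r(Y)\rangle=\frac{rt^r}{1-t^{2r}}.\tag{3}$$
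If $f$ and $g$ are linear combinations of the power sums with formal coefficients, expansion in monomials in the $p_r^\pm$ gives
$$\langle\exp f,\exp g\rangle=\exp\langle f,g\rangle.\tag{4}$$
Equations (3) and (4) determine the form, different degrees being orthogonal. In particular:

- At $t=0$ it is the tensor square of the usual scalar product, so the $s_\lambda$ are orthonormal there.
- On $\Lambda(Y)$ it is the classical Hall–Littlewood scalar product with parameter $t^2$.

**Proof of Theorem B.** Let $\rho$ be the substitution $X=tY$. We claim that $\langle f,g\rangle=\langle\rho f,g\rangle$ for all $f\in\Xi$ and $g\in\Lambda(Y)$. This holds for single power sums by (3), and hence in general by (4). So $\rho$ is the orthogonal projection onto $\Lambda(Y)\otimes\mathbb Q(t)$.

We have $\mu\le(\emptyset,\pi)$ exactly when $\mu=(\emptyset,\eta)$ with $\eta\le\pi$. So we may take the total order to begin with the bipartitions $(\emptyset,\pi)$; independence of the order is proved in §5, which does not use Theorem B.

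The functions $P_{(\emptyset,\pi)}$ are then orthogonal and unitriangular in the $s_\eta(Y)$. By [M, III (2.6), (4.9)], they equal $P_\pi(Y;t^2)$. Every other $P_\mu$ is orthogonal to them, and is therefore killed by $\rho$. Applying $\rho$ to $s_\lambda=\sum_\mu K_{\lambda\mu}P_\mu$ gives
$$t^{|\lambda'|}s_{\lambda'}(Y)s_{\lambda''}(Y)=\sum_\pi K_{\lambda,(\emptyset,\pi)}(t)P_\pi(Y;t^2).$$
By the Littlewood–Richardson rule [M, I (5.7), (9.2)], $s_{\lambda'}s_{\lambda''}=\sum_\eta|\operatorname{SST}^0(\lambda,\eta)|\,s_\eta$. Hence
$$K_{\lambda,(\emptyset,\pi)}(t)=t^{|\lambda'|}\sum_\eta|\operatorname{SST}^0(\lambda,\eta)|\,K_{\eta\pi}(t^2).$$
Now apply (2) and the Lascoux–Schützenberger formula $K_{\eta\pi}(t)=\sum_{S\in\operatorname{SST}(\eta,\pi)}t^{c(S)}$ [M, III (6.5)]. ∎

## 3. Flags and triangularity

Put $M_\lambda=\bigoplus_i\mathfrak o g_i$, where $\dim\mathfrak o g_i=\lambda'_i+\lambda''_i$, and put $v_\lambda=\sum_i x^{\lambda''_i}g_i$.

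**Lemma 1.** *Every pair is isomorphic to some $(M_\lambda,v_\lambda)$, and this pair has type $\lambda$.*

*Proof.* Write $M=\bigoplus\mathfrak o g_i$. After multiplying the generators by units, we have $v=\sum x^{s_i}g_i$ and $\dim\mathfrak o g_i=r_i+s_i$, with $r_i,s_i\ge0$. Choose such a decomposition with $\sum s_i$ minimal.

The module $\operatorname{Hom}(\mathfrak o g_j,\mathfrak o g_i)$ is generated by $g_j\mapsto x^dg_i$, where $d=\max(0,r_i+s_i-r_j-s_j)$. Note that
$$s_j+d<s_i\iff s_j<s_i\ \text{ and }\ r_j>r_i.\tag{5}$$
If these conditions held, replacing $g_j$ by $g_j-x^dg_i$ and rescaling $g_i$ would lower $s_i$ to $s_j+d$, contradicting minimality. So $(r_i)$ and $(s_i)$ can be sorted simultaneously into partitions $\lambda'$ and $\lambda''$.

For any $(M_\lambda,v_\lambda)$, (5) shows that $\operatorname{End}(M_\lambda)v_\lambda=\bigoplus\mathfrak o x^{\lambda''_i}g_i$. This submodule has type $\lambda'$ and cotype $\lambda''$. ∎

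The proof works over any field, so types are unchanged by field extension. Our structure constants are therefore the point counts used in [LS].

Let $\mathbf b=(b_i)_{i\in\mathbb Z}$ be a sequence of nonnegative integers with finite sum $n$. A *$\mathbf b$-flag* in an $n$-dimensional space is an increasing chain of subspaces $(V_i)_{i\in\mathbb Z}$ with $\dim V_i/V_{i-1}=b_i$. Let $F_{\mathbf b}(M,v)$ be the number of $\mathbf b$-flags in $M$ such that
$$xV_i\subseteq V_{i-1}\ \text{ for all } i,\qquad v\in V_0.\tag{6}$$
We set it equal to zero if $\dim M\ne n$. By the definition of the actions,
$$F_{\mathbf b}=\Big(\prod_{i\le0}u_{(1^{b_i})}\Big)\,u_0\,\Big(\prod_{i>0}u_{(1^{b_i})}\Big).\tag{7}$$
Correspondingly, put
$$e_{\mathbf b}=\prod_{i\le0}e_{b_i}(X)\prod_{i>0}e_{b_i}(Y),\qquad w(\mathbf b)=\sum_i b_i(b_i-1)+\sum_{i>0}b_i.$$

Let $\mathbf b(\lambda)$ be the sequence in which $b_0,b_{-1},\dots$ are the column lengths of $\lambda'$ and $b_1,b_2,\dots$ are those of $\lambda''$. Then $w(\mathbf b(\lambda))=a(\lambda)$. The classical expansion $e_{\alpha^*}\in s_\alpha+\sum_{\beta<\alpha}\mathbb Zs_\beta$ [M, I §6] gives
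$$e_{\mathbf b(\lambda)}\in s_\lambda+\sum_{\mu<\lambda}\mathbb Zs_\mu.\tag{8}$$

**Lemma 2.** $F_{\mathbf b(\lambda)}\in u_\lambda+\sum_{\mu<\lambda}\mathbb Zu_\mu$.

*Proof.* Write $\mathbf b=\mathbf b(\lambda)$, and suppose that $(M_\mu,v_\mu)$ has a $\mathbf b$-flag satisfying (6). For $k\ge0$, put
$$L=\mathfrak o g_1+\dots+\mathfrak o g_k,\qquad L^+=L+\mathfrak o v_\mu.$$
Since $\mathfrak o$ is a principal ideal domain, every subquotient of a module with $k$ generators is generated by $k$ elements. The quotient $(L\cap V_i)/(L\cap V_{i-1})$ is killed by $x$ and embeds in $V_i/V_{i-1}$, so its dimension is at most $\min(k,b_i)$.

For $L^+$ the corresponding bound is $\min(k+1,b_i)$. It improves to $\min(k,b_i)$ when $i>0$, because then $v_\mu\in V_{i-1}$ and we have a subquotient of $L^+/\mathfrak o v_\mu$. Summing over $i$ gives
$$\sum_{j\le k}(\mu'_j+\mu''_j)=\dim L\le\sum_{j\le k}(\lambda'_j+\lambda''_j),$$
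$$\sum_{j\le k}(\mu'_j+\mu''_j)+\mu'_{k+1}=\dim L^+\le\sum_{j\le k}(\lambda'_j+\lambda''_j)+\lambda'_{k+1}.$$
Thus $\mu\le\lambda$.

Now let $\mu=\lambda$. Give $x^sg_j$ the degree $\lambda''_j-s$. The spans $V_i$ of the basis vectors of degree at most $i$ form a $\mathbf b$-flag satisfying (6).

To see that there is no other, drop the condition on $v$. The number of flags becomes $\big(\prod_i u_{(1^{b_i})}\big)(M_\lambda)$. Since $\mathcal H_q$ is commutative, we may rearrange the entries of $\mathbf b$ as $b_1\ge b_2\ge\cdots$, with $b_i=0$ for $i\le0$. They are then the column lengths of the Jordan type $\lambda'+\lambda''$. For $i\ge0$, the inclusion $V_i\subseteq\ker x^i$ is now an equality by dimension, so the number of flags is $1$. ∎

## 4. The two Gram matrices agree

Put $\tau=q^{-1/2}$ and $V=\mathbb F_q^n$. For real functions on pairs of dimension $n$, define
$$(f,f')=\frac1{|GL(V)|}\sum_{x\text{ nilpotent},\ v\in V}f(x,v)f'(x,v).$$
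The $u_\lambda$ are orthogonal because their supports are disjoint.

Write $\varphi_m(z)=(1-z)\cdots(1-z^m)$. Let $\epsilon_{ij}=1$ if exactly one of $i,j$ is positive, and $\epsilon_{ij}=0$ otherwise.

**Lemma 3.** *Let $\mathbf b$ and $\mathbf c$ have sum $n$. Then*
$$\langle e_{\mathbf b},e_{\mathbf c}\rangle=\sum_m\prod_{i,j}\frac{t^{\epsilon_{ij}m_{ij}}}{\varphi_{m_{ij}}(t^2)},\tag{9}$$
*where $m$ runs over the nonnegative integer matrices with row sums $b_i$ and column sums $c_j$. Moreover,*
$$(F_{\mathbf b},F_{\mathbf c})=\tau^{w(\mathbf b)+w(\mathbf c)}\,\langle e_{\mathbf b},e_{\mathbf c}\rangle\big|_{t=\tau}.\tag{10}$$

*Proof.* We have $\sum_r e_rz^r=\exp\sum_{r\ge1}(-1)^{r-1}p_rz^r/r$. By (3) and (4), $\langle e_{\mathbf b},e_{\mathbf c}\rangle$ is therefore the coefficient of $\prod y_i^{b_i}\prod z_j^{c_j}$ in
$$\prod_{i,j}\exp\sum_{r\ge1}\frac{(t^{\epsilon_{ij}}y_iz_j)^r}{r(1-t^{2r})}.$$
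Formula (9) follows from Euler's identity
$$\exp\sum_{r\ge1}\frac{z^r}{r(1-t^{2r})}=\prod_{k\ge0}\frac1{1-t^{2k}z}=\sum_{m\ge0}\frac{z^m}{\varphi_m(t^2)}.$$

For (10), observe that $|GL(V)|\,(F_{\mathbf b},F_{\mathbf c})$ counts quadruples consisting of a $\mathbf b$-flag $(V_i)$, a $\mathbf c$-flag $(V'_j)$, and $x,v$ satisfying (6) for both flags. Such an $x$ is automatically nilpotent.

By the Bruhat decomposition, the $GL(V)$-orbits on pairs of flags are indexed by the matrices $m$ in (9). A pair in the orbit $m$ has a splitting
$$V=\bigoplus V_{ij},\qquad \dim V_{ij}=m_{ij},\qquad V_k=\bigoplus_{i\le k,\ j}V_{ij},\qquad V'_k=\bigoplus_{i,\ j\le k}V_{ij}.$$
Fix such a pair, and write endomorphisms in blocks $V_{i'j'}\to V_{ij}$.

- The vector $v$ ranges over $V_0\cap V'_0$. This gives $q^D$ choices, where $D=\sum_{i,j\le0}m_{ij}$.
- The operator $x$ has arbitrary blocks for $i<i'$, $j<j'$, and zero blocks elsewhere. Let $q^N$ be the number of choices.
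- The stabilizer of the pair consists of the maps supported on the blocks with $i\le i'$, $j\le j'$ whose diagonal blocks are invertible.

Besides the blocks allowed for $x$, the stabilizer has off-diagonal blocks with $i=i'$ or $j=j'$. These have total dimension $B-2\sum\binom{m_{ij}}2$, where $B=\sum\binom{b_i}2+\sum\binom{c_j}2$. Since $|GL_k(\mathbb F_q)|=q^{k^2}\varphi_k(q^{-1})$, the stabilizer has order
$$q^{N+B+n}\prod_{i,j}\varphi_{m_{ij}}(\tau^2).$$
The orbit contributes to $(F_{\mathbf b},F_{\mathbf c})$ the quotient of $q^{D+N}$ by this order, namely
$$\tau^{2B+2(n-D)}\Big/\prod_{i,j}\varphi_{m_{ij}}(\tau^2).$$
Finally,
$$2(n-D)=\sum_{i>0}b_i+\sum_{j>0}c_j+\sum_{i,j}\epsilon_{ij}m_{ij},$$
since the right side counts twice each $m_{ij}$ with $i>0$ or $j>0$. The exponent of $\tau$ is thus $w(\mathbf b)+w(\mathbf c)+\sum\epsilon_{ij}m_{ij}$, which proves (10). ∎

## 5. Proof of Theorem A

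Let $A\subset\mathbb Q(t)$ be the ring of rational functions that have no pole in $[0,1)$ and whose Taylor series at $0$ lies in $\mathbb Z[[t]]$.

By (8) and (9), the Gram matrix of the $s_\lambda$ has entries in $A$. Its principal minors are positive on $[0,1)$ and equal to $1$ at $t=0$, so they are units of $A$. Gram–Schmidt can therefore be carried out over $A$. Hence the $P_\lambda$ form an $A$-basis of $\Xi\otimes A$, and their values at $t=\tau$ form the Gram–Schmidt basis for the specialized form.

**Step 1: a fixed $q$.** By Lemma 2 and (8), there is a linear bijection
$$\Psi_q:\mathcal M_q\otimes\mathbb R\to\Xi\otimes\mathbb R,\qquad F_{\mathbf b(\lambda)}\mapsto\tau^{a(\lambda)}e_{\mathbf b(\lambda)},$$
and it satisfies
$$\tau^{-a(\lambda)}\Psi_q(u_\lambda)\in s_\lambda+\sum_{\mu<\lambda}\mathbb Rs_\mu.$$
By (10), $\Psi_q$ is an isometry in each degree, so these elements are orthogonal. Uniqueness of the Gram–Schmidt basis gives
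$$\Psi_q(u_\lambda)=\tau^{a(\lambda)}P_\lambda\big|_{t=\tau}.\tag{11}$$
As this holds for infinitely many $\tau$, only $s_\mu$ with $\mu\le\lambda$ occur in $P_\lambda$. In particular, $P_\lambda$ is independent of the total order.

For any sequence $\mathbf b$, (10) shows that $\Psi_q(F_{\mathbf b})$ and $\tau^{w(\mathbf b)}e_{\mathbf b}$ have the same scalar product with every $e_{\mathbf b(\lambda)}$. Hence
$$\Psi_q(F_{\mathbf b})=\tau^{w(\mathbf b)}e_{\mathbf b}.$$
By (7), left multiplication by $u_{(1^r)}$ therefore corresponds to multiplication by $\tau^{r(r-1)}e_r(X)$. Likewise, right multiplication corresponds to multiplication by $\tau^{r(r-1)}e_r(\tau Y)$. The $u_{(1^r)}$ generate $\mathcal H_q$, so $\Psi_q$ satisfies (1) at $t=\tau$.

**Step 2: polynomiality.** Define $\gamma^\lambda_{\alpha\mu\beta}\in A[t^{-1}]$ by
$$\psi(u_\alpha)(X)\cdot t^{a(\mu)}P_\mu\cdot\psi(u_\beta)(tY)=\sum_\lambda\gamma^\lambda_{\alpha\mu\beta}(t)\,t^{a(\lambda)}P_\lambda.\tag{12}$$
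Let $\gamma=\gamma^\lambda_{\alpha\mu\beta}$. By Step 1, $\gamma(q^{-1/2})$ is the coefficient of $u_\lambda$ in $u_\alpha u_\mu u_\beta\in\mathcal M_q$. It is thus an integer for every prime power $q$.

Using the Laurent expansion at $0$, write
$$\gamma(t)=f_0(t^{-2})+t^{-1}f_1(t^{-2})+r(t),\qquad f_0,f_1\in\mathbb Z[T],\quad r\in A,\quad r(0)=0.$$
First take $q=p^2$ with $p$ prime. Then $r(1/p)$ is an integer, and it tends to $0$ as $p\to\infty$. The rational function $r$ therefore has infinitely many zeros, so $r=0$.

Next take $q=p$. Then $\sqrt p\,f_1(p)$ is an integer, which forces $f_1(p)=0$. Thus $f_1=0$, and $\gamma\in\mathbb Z[t^{-2}]$.

Taking $\beta$, $\alpha$ or $\mu$ empty gives the three families of polynomials in part 1. The bimodule axioms and the expansion of $u_{\mu'}u_0u_{\mu''}$ hold over $\mathbb Z[T]$, because they hold at every prime power.

**Step 3: freeness and the isomorphism.** By (7), the element $E_{\lambda'}u_0E_{\lambda''}\in\mathcal M$ specializes to $F_{\mathbf b(\lambda)}$ for every $q$. By Lemma 2, these elements are unitriangular in the $u_\lambda$, so they form a $\mathbb Z[T]$-basis of $\mathcal M$. The $E_\alpha$ form a basis of $\mathcal H$, so
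$$\mathcal H\otimes_{\mathbb Z[T]}\mathcal H\to\mathcal M,\qquad h\otimes h'\mapsto hu_0h',$$
is bijective. This proves part 2.

Regard $\Psi$ at first as a map into $\Xi\otimes\mathbb Q(t)$. By (12), it satisfies (1). Since $\Psi(u_0)=1$, it sends the basis $E_{\lambda'}u_0E_{\lambda''}$ to the elements $t^{a(\lambda)}e_{\mathbf b(\lambda)}$. By (8), these form a $\mathbb Z[t^{\pm1}]$-basis of $\Xi[t^{\pm1}]$. This proves part 3. ∎

**Remark.** Two inputs of [LS] now follow as consequences. First, the Schur coefficients of $P_\lambda$ lie in $A\cap\mathbb Z[t^{\pm1}]=\mathbb Z[t]$. By unitriangularity $K_{\lambda\mu}\in\mathbb Z[t]$, a result of [S2]. Second, applying $\Psi$ to part 2 gives
$$P_{\nu'}(X;t^2)P_{\nu''}(Y;t^2)=\sum_\mu t^{a(\mu)-a(\nu)}g^\mu_\nu(t^{-2})P_\mu.$$
Therefore
$$K_{\lambda\mu}(t)=\sum_\nu t^{a(\mu)-a(\nu)}g^\mu_\nu(t^{-2})K_{\lambda'\nu'}(t^2)K_{\lambda''\nu''}(t^2),$$
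which is the formula of [AH, Proposition 5.8].
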